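# Monge–Ampère defining functions: the solvability criterion and the regularity of weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a strictly pseudoconvex hypersurface with contact form $\theta$. We prove that every plurisubharmonic $C^{1,1}$ solution of the Cauchy problem
$$(dd^cu)^{n+1}=0,\qquad u|_V=0,\qquad d^cu|_{TV}=\theta$$
is as regular as the data near $V$, and is unique there. No rank condition is assumed, and $u$ may be given on one side of $V$ only. A two-sided solution exists exactly when the Reeb orbits are locally *uniformly* analytic. Analyticity of each orbit, the criterion stated by Tomassini and Venturini, is not sufficient. As an application, a $C^{1,1}$ Mabuchi geodesic with smooth initial data is smooth and unique for a short time.

## 1. Introduction

Let $M$ be a complex manifold of dimension $n+1\ge2$, and let $d^c=i(\bar\partial-\partial)$. Fix a non-integer $k>2$, or $k=\infty$. The data are:

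- a real hypersurface $V\subset M$ of Hölder class $C^k$;
- a contact form $\theta$ on $V$ of class $C^{k-1}$, with kernel $HT(V)=TV\cap JTV$, whose Reeb field $\xi$ has $C^k$ components in the coordinates of $M$.

We call $\theta$ *positive* if $d\theta(X,JX)>0$ for $0\ne X\in HT(V)$. We study the problem
$$(dd^cu)^{n+1}=0,\qquad u|_V=0,\qquad d^cu|_{TV}=\theta. \tag{1.1}$$

### Previous results

Bedford and Burns [BB] proved existence for real analytic data and uniqueness among $C^3$ solutions. Tomassini and Venturini [TV, Theorem 4.1] state, for integer $k\ge3$, that a nondegenerate $C^k$ solution exists if and only if every Reeb orbit is real analytic.

For the corresponding initial value problem for geodesics of Kähler potentials, Rubinstein and Zelditch [RZ] characterized solvability and proved uniqueness among nondegenerate $C^3$ solutions. Their criterion assumes that the analytically continued flow is differentiable and invertible. They also treat weak solutions in the toric case. Darvas [Da, §5] records that uniqueness is open for $C^{1,1}$ geodesics, and Xiao [X] showed that it fails for bounded ones.

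Outside the toric case, the uniqueness and necessity results rest on the Monge–Ampère foliation. It exists for $C^3$ solutions of constant rank [BK]. Yang and You [YY] recently constructed it for $C^2$ solutions of rank one in $\mathbb C^2$.

However, the regularity supplied by the Dirichlet problem is only $C^{1,1}$ [G, Bł, CTW]. In this class the foliation can fail to exist (Sibony's examples, see [DG]), and the rank can drop on open sets [XY].

### New results

Let $\sigma\in\{+,-,0\}$. A *$0$-neighbourhood* of $V$ is an ordinary neighbourhood. A *$\pm$-neighbourhood* is the part of a neighbourhood on the side into which $\pm J\xi$ points, with $V$ included. Put
$$\mathbb D_r^0=\{|\tau|<r\},\qquad \mathbb D^\pm_r=\{|\tau|<r,\ \pm\operatorname{Im}\tau\ge0\}.$$
Let $g_t$ be the flow of $\xi$. We abbreviate plurisubharmonic to psh.

**Theorem A.** *Let $\theta$ be positive and fix $\sigma$. The following are equivalent.*

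**(a)** *Every point of $V$ has a neighbourhood $U\subset V$, contained in a holomorphic chart, with the following property for some $r,C>0$. For each $y\in U$, the orbit $t\mapsto g_t(y)$ extends to a continuous map $G(\cdot,y):\mathbb D_r^\sigma\to\mathbb C^{n+1}$, holomorphic in the interior and bounded by $C$.*

**(b)** *Problem (1.1) has a $C^k$ solution on a $\sigma$-neighbourhood of $V$, with $du\wedge d^cu\wedge(dd^cu)^n\neq0$.*

**(c)** *Problem (1.1) has a psh solution on a $\sigma$-neighbourhood of $V$ which is locally $C^{1,1}$ up to $V$. The equation is understood almost everywhere.*

*Moreover, every solution as in (c) coincides near $V$ with the solution in (b). The implication (a)$\Rightarrow$(b) holds for every signature of the Levi form.*

The main new assertions are that (c) implies (a) and (b), and uniqueness in the class (c). The theorem also covers the range $2<k<3$ and assumes no regularity of $G$ in $y$. For data of integer class it applies with every smaller non-integer exponent $k>2$.

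The uniformity in (a) cannot be dropped, so the implication (1)$\Rightarrow$(2) of [TV, Theorem 4.1] needs correction.

**Theorem B.** *For every $n\ge1$ the Heisenberg hypersurface in $\mathbb C^{n+1}$ carries a positive $C^\infty$ contact form whose Reeb orbits are all real analytic, but for which (1.1) has no psh $C^{1,1}$ solution, and no $C^2$ solution, in any neighbourhood of the origin.*

*In general, if all Reeb orbits are analytic, then (1.1) has a $C^k$ solution near a dense open subset of $V$.*

The following corollary answers the $C^{1,1}$ uniqueness question for smooth initial data and short time. We make no claim for nonsmooth initial velocities.

**Corollary C.** *Let $(X,\omega)$ be a compact Kähler manifold and let $\varphi\in C^{1,1}([0,T]\times X)$ be a weak geodesic. Suppose that $\varphi_0$ is a smooth Kähler potential and $\dot\varphi_0\in C^\infty(X)$. Then $\varphi$ is a smooth geodesic of Kähler potentials on some interval $[0,T']$ with $T'>0$.*

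*Any $C^{1,1}$ weak geodesic on $[0,T]$ with the same initial data equals $\varphi$ on every interval $[0,T']$ on which $\varphi$ is smooth and Kähler.*

**Corollary D.** *The pluricomplex Green function of a smoothly bounded strictly pseudoconvex domain in $\mathbb C^{n+1}$ is $C^\infty$ up to the boundary near a boundary point if and only if its normal derivative is $C^\infty$ on the boundary near that point.*

In general this Green function is not $C^2$ up to the boundary [BD].

### Method

Write coordinates as $(w,z)\in\mathbb C\times\mathbb C^n$. On $V$, the derivative $u_w$ is a holomorphic quadratic polynomial in $(w,z,u_z)$, up to an error of order greater than two. We propagate this property away from $V$ by applying a maximum principle to an interpolation determinant in many points at once. The result is an approximate Hamilton–Jacobi equation. An induction on scales then shows that $u$ is uniformly convex in $z$, and convexity produces the foliation.

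Several ingredients have precedents. The graph of $\partial u$ is central in the work of Semmes [S] and Donaldson [Do]. A Hamilton–Jacobi equation is used for the real equation in [RZ]. Interpolation determinants are familiar from Bombieri–Pila [BP], and the summation over scales is Campanato's. The construction of $u$ from complexified orbits comes from Duchamp–Kalka [DK] and [TV].

## 2. A maximum principle involving the gradient

We use the Bedford–Taylor comparison principle [BT] in the following form. If $U$ is psh and $C^{1,1}$, with $\det(U_{a\bar b})=0$ a.e., and $\psi$ is continuous and psh, then $\psi-U$ attains its maximum over the closure of any relatively compact open set on the boundary of that set.

**Lemma 1.** *Let $O\subset\mathbb C^m$ be bounded and open. Let $u_0,\dots,u_q\in C^{1,1}_{\rm loc}(O)$ be psh, and suppose that $U=\sum u_j$ satisfies $\det(U_{a\bar b})=0$ a.e. Let*
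$$f(X)=\Phi\big(X,\partial u_0(X),\dots,\partial u_q(X)\big)+\sum_jc_ju_j(X)+\psi(X).$$
*Here $\Phi$ is psh on $\mathbb C^{m(q+2)}$, the $c_j$ are real constants of either sign, and $\psi$ is continuous and psh on $O$. If $e^f$ extends continuously to $\overline O$, then $\sup_Of\le\max_{\partial O}f$.*

*Proof.* By exhaustion it suffices to prove the maximum principle on open sets $O'\Subset O$. By decreasing approximation we may assume that $\Phi$ is smooth.

Choose radial mollifiers $\chi,\tilde\chi$ with $\chi+|\nabla\chi|\le C\tilde\chi$. For small $\eta>0$ put
$$p^\eta=\big(\partial(u_j*\chi_\eta)\big)_j,\qquad U^\eta=U*\tilde\chi_\eta,\qquad f^\eta=\Phi(X,p^\eta)+\sum_j c_j\,u_j*\tilde\chi_\eta .$$
Let $D=\sum e_a\partial_a$, with $e$ a constant unit vector, and put $\lambda=D\bar DU^\eta\ge0$. The Levi form of $u_j$ is bounded and nonnegative, so Cauchy–Schwarz gives $|\bar D\partial_au_j|^2\le C\,D\bar Du_j$ a.e. Hence, near $\overline{O'}$,
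$$|Dp^\eta|\le C,\qquad|\bar Dp^\eta|\le C\sqrt\lambda,\qquad |D\bar Dp^\eta|\le C\lambda/\eta .$$
For the last bound, let the derivative $\partial_a$ fall on $\chi_\eta$.

In the chain rule for $D\bar Df^\eta$, the terms containing the Levi form of $\Phi$ are nonnegative. Every other term coming from $\Phi$ contains $\bar Dp^\eta$ or $D\bar Dp^\eta$, or a conjugate of one of these. Therefore
$$D\bar Df^\eta\ge-C\sqrt\lambda-C\lambda/\eta\ge-C_1(\eta+\lambda/\eta).$$
So $f^\eta+\psi+C_1\eta|X|^2+C_1\eta^{-1}U^\eta$ is psh. By comparison with $C_1\eta^{-1}U$, the function
$$f^\eta+\psi+C_1\eta|X|^2+C_1\eta^{-1}(U^\eta-U)$$
attains its maximum over $\overline{O'}$ on $\partial O'$. Since $|U^\eta-U|\le C\eta^2$, this function tends uniformly to $f$ as $\eta\to0$. ∎

We apply Lemma 1 in two ways. The first is to a single solution $u(w,z)$. The second is to the functions
$$u_j(w,z_0,\dots,z_q)=u(w,z_j),\qquad z_j\in\mathbb C^n. \tag{2.1}$$
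Their sum satisfies the hypothesis. Indeed, for almost every $(w,z_0,\dots,z_q)$, the Levi form of $u$ has a nonzero null vector $(a_j,b_j)$ at each $(w,z_j)$. If some $a_j=0$, then $b_j$ placed in the $j$-th slot is a null vector for the sum. Otherwise $(1,b_0/a_0,\dots,b_q/a_q)$ is one.

## 3. Estimates near the hypersurface

In §§3–5, $\theta$ is positive, $\sigma=\pm$, and $u$ is a solution as in (c). We work near a fixed point of $V$. Constants may depend on $u$ and on parameters already fixed, but not on variable points or scales.

The Cauchy data determine $du$ along $V$, and this covector field is of class $C^{k-1}$. By Whitney's extension theorem there is a $C^2$ function $v$ with $v=u$ and $dv=du$ along $V$. Its Levi form is positive on $HT(V)$.

Choose holomorphic coordinates $x=(w,z)$, $w=t+is$, centred at the given point, such that
$$T_0V=\{s=0\},\qquad \xi(0)=\sigma\partial_t,\qquad v_{z_j\bar z_l}(0)=\delta_{jl},\qquad v_{z_jz_l}(0)=0 .$$
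The last condition is arranged by adding a quadratic polynomial in $z$ to $w$. In a small ball, the side on which $u$ is given is
$$\Omega=\{\rho>0\},\qquad \rho=s-h(t,z),\qquad h(0)=0,\quad dh(0)=0 .$$
Extend $u$ by $v$ to the other side. Then $u$ is $C^{1,1}$ in the ball, and
$$|u-v|\le C\rho^2,\qquad |d\rho-ds|\le C|x|. \tag{3.1}$$
For $\zeta\in\mathbb C^n$ we write $x+\zeta=(w,z+\zeta)$. A dot denotes the complex bilinear product.

**Lemma 2.** *For $y\in V$ near $0$ and all small $r$ there is a function $b_{y,r}$, equal to a constant multiple of $u$ plus a pluriharmonic polynomial, such that*
$$\frac{|x-y|^2}{r^2}\le b_{y,r}(x)\le C\frac{|x-y|}r\qquad\text{on }\overline\Omega\cap\overline B(y,r).$$

*Proof.* Take unitary coordinates $x'=(w',z')$ centred at $y$, with $s'=\operatorname{Im}w'$ the inner normal coordinate. Let $H$ be the pluriharmonic part of the second-order Taylor polynomial of $v$ at $y$. By (3.1) and the positivity of the Levi form on $\{w'=0\}$,
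$$c|x'|^2-C_1|w'|^2\le u-H\le C|x'|^2$$
for small $x'$, uniformly in $y$.

On $\overline\Omega\cap\overline B(y,r)$ we have $s'\ge-C_2|x'|^2$. Therefore
$$|w'|^2=\operatorname{Re}w'^2+2s'^2\le\operatorname{Re}w'^2+2rs'+4C_2r|x'|^2 .$$
For small $r$ we may thus take
$$b_{y,r}=\frac{2}{cr^2}\big(u-H+C_1\operatorname{Re}w'^2+2C_1rs'\big).\qquad∎$$

**Lemma 3.** *For every $\varepsilon>0$, the function $(1+\varepsilon)|z|^2-u(w,z)$ is convex in $z$ on some ball centred at $0$.*

*Proof.* For small $r$ and $|\zeta|<r$, consider
$$q(x)=u(x+\zeta)+u(x-\zeta)-2u(x)\quad\text{on}\quad O=\{|x|<r:\ x,\ x\pm\zeta\in\Omega\}.$$
We have $q\le C_1|\zeta|^2$ everywhere. If one of the three points lies on $V$, then $|\rho|\le Cr|\zeta|$ at all three. In that case (3.1) and $D_z^2v(0)=2I$ give $q\le(2+\varepsilon)|\zeta|^2$, provided $r$ is fixed small enough.

Thus $q-C_1|\zeta|^2b_{0,r}\le(2+\varepsilon)|\zeta|^2$ on $\partial O$, and hence on $O$ by Lemma 1. Near $0$ we have $C_1b_{0,r}\le\varepsilon$. Letting $\zeta\to0$ gives $D_z^2u\le2(1+\varepsilon)I$ a.e. in $\Omega$ near $0$. The same bound holds near $0$ on the other side, where $u=v$. ∎

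Put $\alpha=\min(k-2,\frac12)$ and $\gamma=\alpha/2$. For $y\in V$, let
$$m(y)=\frac{\xi z}{\xi w}(y)\in\mathbb C^n$$
be the slope of the Reeb field.

**Lemma 4.** *For $y\in V$ near $0$ there are holomorphic polynomials $Q_y(w,z,p)$ of degree at most two, with uniformly bounded coefficients, such that $\partial_pQ_y(y,u_z(y))=-m(y)$ and*
$$|u_w(x)-Q_y(x,u_z(x))|\le C|x-y|^{2+\gamma}\qquad\text{for }x\in\overline\Omega\text{ near }0. \tag{3.2}$$

*Proof.* **On $V$.** In this proof, write the coordinates as $x^0=w,\ x^1,\dots,x^n$. On $V$ put $P_a=\partial u/\partial x^a\in C^{1,\alpha}$ and $\xi^a=\xi x^a\in C^{2,\alpha}$. The Cauchy conditions say that $\sum P_a\,dx^a=\frac i2\theta$ on $V$. The identities $\iota_\xi d\theta=0$ and $\theta(\xi)=1$ give
$$\sum(\xi P_a)\,dx^a=\sum\xi^a\,dP_a=-\sum P_a\,d\xi^a\qquad\text{on }V. \tag{3.3}$$
The forms $dx^a|_V$ are linearly independent over $\mathbb C$, and the right side is $C^{1,\alpha}$. Hence $\xi P_a\in C^{1,\alpha}$.

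Let $Y=(x^0,\dots,x^n,P_1,\dots,P_n):V\to\mathbb C^{2n+1}$. The first equality in (3.3) reads
$$dP_0=A\cdot dY,\qquad A=(\xi^0)^{-1}(\xi P_0,\dots,\xi P_n,-\xi^1,\dots,-\xi^n)\in C^{1,\alpha}.$$
At $0$ the components of $dY$ are $dt$, $dz_l$ and $d\bar z_l+c_l\,dt$, for some constants $c_l$. They form a basis of the complexified cotangent space. So $dA=B\,dY$ near $0$, with a $C^\alpha$ matrix $B$.

Join $y$ to $y'\in V$ by a segment $y_\lambda$, $0\le\lambda\le1$, in the chart $(t,z)$. Put $\Delta=Y(y')-Y(y)$ and $d=|y'-y|$. Then
$$\tfrac{d}{d\lambda}Y(y_\lambda)=\Delta+O(d^{1+\alpha}),\qquad A(y_\lambda)-A(y)=\lambda B(y)\Delta+O(d^{1+\alpha}).$$
Integrating $dP_0-A(y)\cdot dY=(A-A(y))\cdot dY$ gives
$$P_0(y')=P_0(y)+A(y)\cdot\Delta+\tfrac12\,\Delta\cdot B(y)\Delta+O(d^{2+\alpha}).$$
This defines $Q_y$. The function $H_y=u_w-Q_y(x,u_z)$ is $O(|x-y|^{2+\alpha})$ on $V$.

**In $\Omega$.** On the boundary of $\Omega\cap B(y,r)$ we have
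$$\log|H_y|-(2+\alpha)\log(1/r)\,b_{y,r}\le(2+\alpha)\log r+C .$$
On $V$ this follows from the estimate just proved and $b_{y,r}\ge0$. On the sphere it follows from $b_{y,r}\ge1$. By Lemma 1 the inequality holds inside, so
$$|H_y(x)|\le Cr^{(2+\alpha)(1-b_{y,r}(x))}.$$
Take $r=K|x-y|$, so that $b_{y,r}(x)\le C/K$. For a large fixed $K$ this gives (3.2) when $|x-y|$ is small. Otherwise (3.2) is trivial. ∎

## 4. Uniform convexity in the transverse variables

This section proves the central estimate.

**Proposition 5.** *On a ball centred at $0$ we have $I\le D^2_zu\le3I$ a.e. Consequently, on this ball,*
$$|u_z(x+\zeta)-u_z(x)-\bar\zeta|\le\tfrac12|\zeta|, \tag{4.1}$$
$$u(x+\zeta)-u(x)-2\operatorname{Re}\big(u_z(x)\cdot\zeta\big)\ge\tfrac12|\zeta|^2. \tag{4.2}$$

### 4.1. Constants and a measure of flatness

Let $C_n\ge1$ be the maximum, for poles in $\{|\zeta|\le\frac12\}$, of the Poisson kernel of the unit ball of $\mathbb C^n$ with respect to normalized surface measure.

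Let $\mu_1,\dots,\mu_N$ be the monomials of degree at most two on $\mathbb C^{2n}$, and let $\nu$ be the sum of their degrees. The functions $\mu_l(\zeta,\bar\zeta)$ are linearly independent. So there are points $\omega_1,\dots,\omega_N$ in the unit ball, and $\eta_n>0$, such that
$$\text{the matrices }\big(\mu_l(\omega_j,p_j)\big)_{j,l}\text{ with }|p_j-\bar\omega_j|\le\eta_n\text{ have uniformly bounded inverses.} \tag{4.3}$$
Fix $\kappa\in(0,\frac14)$, and then $\varepsilon>0$, such that
$$8(N+1)\kappa^2\le\frac\gamma{18},\qquad16(N+1)C_n\varepsilon\le\frac\gamma{18},\qquad 9C_n\varepsilon\le\kappa\eta_n. \tag{4.4}$$

We work inside the ball given by Lemma 3 for this $\varepsilon$. There the function
$$\phi_x(\zeta)=(1+\varepsilon)|\zeta|^2-u(x+\zeta)+u(x)+2\operatorname{Re}\big(u_z(x)\cdot\zeta\big)$$
is convex and nonnegative. Let $\mathcal A_Ru(x)$ be the mean of $u(x+\zeta)$ over $|\zeta|=R$, and put
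$$S(x,R)=1+\varepsilon-\frac{\mathcal A_Ru(x)-u(x)}{R^2}.$$
Then $R^2S(x,R)$ is the mean of $\phi_x$ over $|\zeta|=R$. Since $\phi_x$ is subharmonic,
$$0\le \phi_x(\zeta)\le C_nR^2S(x,R)\qquad(|\zeta|\le R/2). \tag{4.5}$$
Our aim is to prove $S\le4\varepsilon$ at all small scales. Write
$$\Delta_x(\zeta)=\big(\zeta,\ u_z(x+\zeta)-u_z(x)\big)\in\mathbb C^{2n}.$$

### 4.2. Flatness at one point and one scale controls $u_w$

**Lemma 6.** *Let $x\in\Omega$ be close enough to $0$. Suppose that $0<R\le\rho(x)/2$ and $S(x,R)\le4\varepsilon$. Put $\delta=\kappa R$.*

1. *If a polynomial $Q$ of degree at most two satisfies $|Q(\Delta_x(\zeta))|\le E$ for $|\zeta|\le\delta$, then its coefficients of degree $d$ are bounded by $CE\delta^{-d}$.*
2. *There is a polynomial $Q$ of degree at most two with*
$$|u_w(x+\zeta)-Q(\Delta_x(\zeta))|\le C\delta^{2+\gamma/2}\qquad(|\zeta|\le\delta).$$

*Proof.* By (4.5) and convexity, $|\nabla\phi_x|\le16C_n\varepsilon R$ on $|\zeta|\le R/4$. Hence
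$$|u_z(x+\zeta)-u_z(x)-\bar\zeta|\le9C_n\varepsilon R\le\eta_n\delta\qquad(|\zeta|\le\delta).$$
By (4.3) and scaling we obtain assertion 1, together with
$$\big|\det\big(\mu_l(\Delta_x(\delta\omega_j))\big)_{j,l\le N}\big|\ge c\,\delta^\nu. \tag{4.6}$$

For assertion 2, fix a small $r$, independent of $x$ and $R$, such that the preceding estimates and $|d_z\rho|\le\frac12$ hold on $B(0,3r)$. We may assume $R<r$.

Consider tuples $X=(w,z_0,\dots,z_{N+1})$ with $z_j\in\mathbb C^n$, and write $x_j=(w,z_j)$. Let
$$O=\{X:\ |x_0|<r,\quad\rho(x_0)>R,\quad|z_j-z_0|<R/2\ \text{ for }1\le j\le N+1\}.$$
For $X\in\overline O$, all points $x_0+\zeta$ with $|\zeta|\le R$ lie in $\Omega$.

**The determinant.** Let $\mathcal D(X)$ be the determinant of order $N+1$ whose $j$-th row is
$$\big(\mu_1(\Delta_j),\dots,\mu_N(\Delta_j),\ u_w(x_j)\big),\qquad\Delta_j=\Delta_{x_0}(z_j-z_0).$$
It is a holomorphic polynomial in $X$ and the $\partial u(x_j)$. Since $|\Delta_j|\le CR$,
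$$|\mathcal D|\le CR^\nu\qquad\text{on }\overline O. \tag{4.7}$$

If $\rho(x_0)=R$, then all $x_j$ lie within distance $2R$ of one point $y\in V$. The numbers $Q_y(x_j,u_z(x_j))$ form a linear combination of the first $N$ columns, because the $x_j$ have the same $w$-coordinate. Subtract this combination from the last column. By (3.2),
$$|\mathcal D|\le CR^{\nu+2+\gamma}\qquad\text{on }\overline O\cap\{\rho(x_0)=R\}. \tag{4.8}$$

**A barrier for the rest of $\partial O$.** Put
$$E_j(X)=u(x_j)-u(x_0)-2\operatorname{Re}\big(u_z(x_0)\cdot(z_j-z_0)\big)+C_nR^2S(x_0,R).$$
By (4.5), on $\overline O$ we have
$$|z_j-z_0|^2\le E_j\le2|z_j-z_0|^2+C_nR^2S(x_0,R). \tag{4.9}$$
Hence the function
$$\mathcal B=b_{0,r}(x_0)+\frac4{R^2}\sum_{j=1}^{N+1}E_j$$
is nonnegative on $\overline O$. It is at least $1$ at the points of $\partial O$ where $\rho(x_0)>R$.

The function $\mathcal A_Ru(x_0)$ is psh on $O$, and it enters $-\mathcal B$ with a positive coefficient. The other terms of $-\mathcal B$ are multiples of the $u(x_j)$ and real parts of holomorphic polynomials in $X$ and $u_z(x_0)$. So Lemma 1, with the functions (2.1), applies to
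$$f=\log|\mathcal D|-(2+\gamma)\log(1/R)\,\mathcal B .$$
By (4.7) and (4.8), $f\le(\nu+2+\gamma)\log R+C$ on $\partial O$. We conclude that
$$|\mathcal D|\le CR^{\nu+(2+\gamma)(1-\mathcal B)}\qquad\text{on }O. \tag{4.10}$$

**Evaluation.** Take $x_0=x$, $x_j=x+\delta\omega_j$ for $1\le j\le N$, and $x_{N+1}=x+\zeta$ with $|\zeta|\le\delta$. This tuple lies in $O$. If $x$ is so close to $0$ that $b_{0,r}(x)\le\gamma/18$, then (4.9) and (4.4) give $\mathcal B\le\gamma/6$. Thus $|\mathcal D|\le CR^{\nu+2+\gamma/2}$.

Let $Q$ be the polynomial with $Q(\Delta_j)=u_w(x_j)$ for $1\le j\le N$. It does not depend on $\zeta$. Then $\mathcal D$ is the product of $u_w(x+\zeta)-Q(\Delta_x(\zeta))$ and the determinant in (4.6). Assertion 2 follows. ∎

### 4.3. Proof of Proposition 5

**Step 1: the starting scale.** Choose $\Lambda\ge1$ large, and then restrict to $x\in\Omega$ close to $0$. By (3.1),
$$\tfrac12\rho(x)\le\rho(x+\zeta)\le2\rho(x)\qquad\text{for }|\zeta|\le\Lambda\rho(x).$$
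At these points $|u-v|\le C\rho(x)^2$. Since $D_z^2v(0)=2I$, we get $S(x,\Lambda\rho(x))\le\varepsilon+C\Lambda^{-2}+o(1)$ as $x\to0$. So we may fix $\Lambda$ and $r_1>0$ such that, for $x\in\Omega\cap B(0,r_1)$, Lemma 6 applies and
$$S(x,\Lambda\rho(x))\le2\varepsilon. \tag{4.11}$$

**Step 2: summation over scales.** Let $x\in\Omega\cap B(0,r_1)$ and $0<\delta\le\Lambda\rho(x)$. Suppose that
$$S(x,R)\le4\varepsilon\qquad\text{for all }R\in(\delta,\Lambda\rho(x)]. \tag{4.12}$$
We claim that there are $a,a'\in\mathbb C^n$ with $|a'|\le C_*$ and
$$\big|u_w(x+\zeta)-u_w(x)-a\cdot\zeta-a'\cdot\big(u_z(x+\zeta)-u_z(x)\big)\big|\le C_*\delta^2\qquad(|\zeta|\le\delta), \tag{4.13}$$
where $C_*$ is independent of $x$ and $\delta$.

It suffices to find a quadratic polynomial $Q$, with uniformly bounded coefficients, such that $|u_w(x+\zeta)-Q(\Delta_x(\zeta))|\le C\delta^2$ for $|\zeta|\le\delta$.

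Put $\delta_j=2^{-j-1}\kappa\rho(x)$ for $j\ge0$. Apply Lemma 4 with $y=x-(i\rho(x),0)\in V$. It gives a polynomial $Q^{(-1)}$ with bounded coefficients and with error at most $C\delta_0^{2+\gamma}$ on $|\zeta|\le\Lambda\rho(x)$. This proves the claim if $\delta>\delta_0$.

Otherwise, let $J$ be the last index with $\delta_J\ge\delta$. For $0\le j\le J$, hypothesis (4.12) allows us to apply Lemma 6 with $R=\delta_j/\kappa$. Assertion 2 gives polynomials $Q^{(j)}$ with error at most $C\delta_j^{2+\gamma/2}$ on $|\zeta|\le\delta_j$. By assertion 1, all coefficients of $Q^{(j)}-Q^{(j-1)}$ are $O(\delta_j^{\gamma/2})$. These bounds are summable, so $Q=Q^{(J)}$ has the required properties.

Now regard $e=(-i,\,ia')\in\mathbb C^{n+1}$ as a constant real vector. Then $\partial_eu=2\operatorname{Re}\big(-i(u_w-a'\cdot u_z)\big)$. The function $S(\cdot,\delta)$ is $C^1$, and $a\cdot\zeta$ has mean zero on spheres. So (4.13) gives
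$$|\partial_eS(x,\delta)|\le2C_*. \tag{4.14}$$

**Step 3: induction on scales.** Choose $r_2<r_1$ such that $\partial_e\rho\le-\frac12$ on $\overline B(0,r_2)$ for all $e=(-i,ia')$ with $|a'|\le C_*$. Put
$$\beta(x)=3\varepsilon+K\rho(x)+2\varepsilon|x|^2/r_2^2 .$$
Take $K$ so large that $\partial_e\beta<-2C_*$ on $\overline B(0,r_2)$ for all these $e$. The set
$$W=\{x\in\overline\Omega\cap\overline B(0,r_2):\ \beta(x)\le4\varepsilon\}$$
is a compact neighbourhood of $0$ in $\overline\Omega$, contained in the open ball $B(0,r_2)$. We claim that
$$S(x,\delta)<\beta(x)\qquad\text{for }x\in W,\quad0<\delta\le\Lambda\rho(x). \tag{4.15}$$

Suppose not. By compactness there is a pair $(x,\delta)$ violating (4.15) with $\delta$ maximal. For this $\delta$, choose such a pair with $\beta(x)$ minimal. By (4.11), $\delta<\Lambda\rho(x)$. By maximality of $\delta$, condition (4.12) holds, so (4.14) holds for some $e$.

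Move $x$ slightly in the direction $e$. Then $\beta$ decreases and $S(\cdot,\delta)-\beta$ increases. The point stays in $W$, and the inequality $\delta<\Lambda\rho$ persists. This contradicts the minimality of $\beta(x)$ and proves (4.15).

Finally, (4.5) with $R=2|\zeta|$ gives $0\le\phi_x(\zeta)\le16C_n\varepsilon|\zeta|^2$ for $x\in W\cap\Omega$ and small $\zeta$. By (4.4), this implies $I\le D_z^2u\le3I$ a.e. in $W$. The same bounds hold near $0$ on the other side, where $u=v$. ∎

## 5. The leaves: proof of (c)$\Rightarrow$(a)

We work in the ball of Proposition 5. A *leaf* is a holomorphic graph $z=\ell(w)$ in $\Omega$ along which $u$ is harmonic and $\partial u$ is holomorphic. For a leaf, the function
$$P_\ell(w,z)=u(w,\ell(w))+2\operatorname{Re}\big(u_z(w,\ell(w))\cdot(z-\ell(w))\big)$$
is pluriharmonic. By (4.2),
$$\tfrac12|z-\ell(w)|^2\le u-P_\ell\le C|z-\ell(w)|^2. \tag{5.1}$$
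Along any other leaf, $u-P_\ell$ is a nonnegative harmonic function. Hence two leaves through the same point agree near that point.

The next proof uses the Hardy-space contraction of [YY]; see also [Do, BCKR].

**Lemma 7.** *Through each $x_0=(w_0,z_0)\in\Omega$ near $0$ there is a leaf defined on $|w-w_0|<c\rho(x_0)$.*

*Proof.* Write $u_z=\bar z+E(w,z)$. By (4.1), $E$ is $\frac12$-Lipschitz in $z$. It is $C_0$-Lipschitz in $w$ for some $C_0$. Let $r=c\rho(x_0)$ and $D=\{|w-w_0|<r\}$. Parametrize $\partial D$ by the angle $\vartheta$, and let $\Pi_-$ be the projection onto strictly negative Fourier modes.

Let $\mathcal K$ be the set of maps $\ell:\partial D\to\mathbb C^n$ such that $\ell-z_0$ has only strictly positive modes and $\|\partial_\vartheta\ell\|_{L^2}\le2C_0r$. This set is closed in $L^2$. Its elements extend holomorphically to $D$ and continuously to $\overline D$, with $|\ell-z_0|\le Cr$. The map
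$$\ell\longmapsto z_0-\overline{\Pi_-E(w,\ell)}$$
preserves $\mathcal K$ and is a $\frac12$-contraction in $L^2$. Let $\ell$ be its fixed point. Then $\Pi_-\big(u_z(w,\ell)\big)=0$. So $u_z(w,\ell(w))|_{\partial D}$ extends to a holomorphic map $p$ on $D$, continuous on $\overline D$.

Let $H$ be the harmonic extension of $u(w,\ell(w))|_{\partial D}$, and put
$$P=H(w)+2\operatorname{Re}\big(p(w)\cdot(z-\ell(w))\big),\qquad B=\{|z-z_0|<Lr\}.$$
By (4.2), $P\le u$ on $\partial D\times\overline B$.

To compare $P$ and $u$ on $D\times\partial B$, subtract from both the affine Taylor polynomial of $u$ at $x_0$. Then $|H|\le Cr^2$ and $|p|\le Cr$. On $D\times\partial B$ we therefore have
$$P\le CLr^2,\qquad u\ge\tfrac12L^2r^2-CLr^2 .$$
Fix $L$ so large that this gives $P\le u$ and that $\ell(\overline D)\subset B$. Then fix $c$ so small that $\overline D\times\overline B\subset\Omega$. The comparison principle gives $P\le u$ on $D\times B$.

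On the graph of $\ell$, subharmonicity gives $u\le H=P$. Thus $u=P$ along the graph, and so also $du=dP$ there. Hence the graph is a leaf. ∎

For $x=(w,z)\in\Omega$, let $m(x)=\ell'(w)$ be the slope of the leaf through $x$.

**Lemma 8.** *If $y=x-(i\rho(x),0)\in V$, then $|m(x)-m(y)|\le C\rho(x)^{1/2}$.*

*Proof.* Write $\rho=\rho(x)$ and let $|\zeta|=\rho^{3/2}$. Let $\ell$ and $\tilde\ell$ be the leaves through $x$ and $x+\zeta$. Both are defined on a disc of radius $c\rho/2$ about $w$.

Put $f=u-P_\ell$. Along $\tilde\ell$ this function is nonnegative and harmonic, and its value at the centre is $O(|\zeta|^2)$. Harnack's inequality, (5.1) and the Cauchy estimates give
$$f_w(x+\zeta)+f_z(x+\zeta)\cdot m(x+\zeta)=O(|\zeta|^2/\rho),\qquad m(x+\zeta)-m(x)=O(|\zeta|/\rho).$$
Put $q(\zeta)=u_z(x+\zeta)-u_z(x)=f_z(x+\zeta)$. The function $\partial_wP_\ell$ is complex affine in $z$ and equals $u_w$ at $x$. Therefore
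$$u_w(x+\zeta)-u_w(x)=a_1\cdot\zeta-m(x)\cdot q(\zeta)+O(\rho^2).$$
On the other hand, Lemma 4 gives
$$u_w(x+\zeta)-u_w(x)=a_2\cdot\zeta-m(y)\cdot q(\zeta)+O(\rho^2).$$
Here $a_1$ and $a_2$ do not depend on $\zeta$.

Subtract the two relations, and add $i$ times the same difference evaluated at $i\zeta$. The terms in $a_1,a_2$ cancel, leaving
$$(m(x)-m(y))\cdot\big(q(\zeta)+iq(i\zeta)\big)=O(\rho^2).$$
By (4.1), $|q(\zeta)+iq(i\zeta)-2\bar\zeta|\le|\zeta|$. If $m(x)\neq m(y)$, choose $\zeta$ to be a positive multiple of $m(x)-m(y)$. Then $|m(x)-m(y)|\,\rho^{3/2}\le C\rho^2$. ∎

We can now prove (a). On $\overline\Omega$ near $0$ define
$$Z=\frac i2\,\frac{(1,m)}{u_w+m\cdot u_z}\in\mathbb C^{n+1}.$$
On $V$ we have $Z=\xi$, because $\partial u(\xi)=i/2$. By Lemma 8, $Z$ is well defined and bounded near $0$, and it tends uniformly to $\xi$ as $\rho\to0$. It is tangent to the leaves and holomorphic along them.

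For $x\in\Omega$ near $0$, solve the holomorphic equation $F_x'=Z(F_x)$, $F_x(0)=x$, along the leaves. Since $\partial u(Z)=i/2$,
$$u(F_x(\tau))=u(x)-\operatorname{Im}\tau,\qquad|F_x'|\le C .$$
In $\Omega$, the function $-\sigma u$ is comparable to $\rho$. So along each radius of a half-disc $\mathbb D_r^\sigma$, with $r$ independent of $x$, the solution stays in a compact subset of $\Omega$ close to $0$. By Lemma 7 and uniqueness of leaves, it continues to the whole half-disc.

Let $x\to y\in V$. A subsequence of the $F_x$ converges uniformly to a map $G(\cdot,y)$ on $\mathbb D_r^\sigma$, holomorphic in the interior and bounded independently of $y$. For real $t$ we have $\rho(F_x(t))\to0$ uniformly, so the limit is an integral curve of $\xi$. Thus $G(t,y)=g_t(y)$. This proves (a), together with the identity
$$u(G(\tau,y))=-\operatorname{Im}\tau. \tag{5.2}$$

For $\sigma=0$, apply this result on both sides and join the two half-discs by Morera's theorem.

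## 6. Existence and uniqueness: end of the proof of Theorem A

Assume (a), with any signature of the Levi form. Fix $o\in V$. In a graph chart of $V$, choose a piece $\Sigma$ of a hyperplane through $o$ transverse to $\xi$. Put $\theta_\Sigma=\theta|_{T\Sigma}$, and let $F(\tau,y)=G(\tau,y)$ for $y\in\Sigma$.

**Regularity of $F$.** Let $2<l<k_1\le k$, with $l$ and $k_1$ finite non-integers. For real $\tau$, the map $F$ is $C^{k_1}$, because it is the flow of $\xi$.

Take a finite difference of $F$ in $y$, of order greater than $k_1$ and with step $a$. It is holomorphic in $\tau$, uniformly bounded, and $O(|a|^{k_1})$ for real $\tau$. By the two-constants theorem it is $O(|a|^{k_1\varpi(\tau)})$, where $\varpi$ is the harmonic measure of the diameter in the half-disc containing $\tau$. We have $\varpi(\tau)\to1$ as $\tau\to0$. By the finite-difference characterization of Hölder spaces, $F(\tau,\cdot)$ is therefore bounded in $C^l$ near $o$, uniformly for $\tau$ near $0$.

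By the Schauder estimates for harmonic functions, $F(\cdot,y)$ is bounded in $C^{l}$ near $0$, up to the real axis and uniformly in $y$.

A function which is uniformly $C^l$ in each of two groups of variables separately, with $l$ a non-integer, is jointly $C^l$ (Bernstein's theorem; see [J] for a more general version). For $\sigma=\pm$, we first extend $F$ across $\operatorname{Im}\tau=0$ by a finite-order reflection, which preserves both bounds. Thus $F\in C^l$ near $(0,o)$.

For finite $k$, fix $l>\max(2,k-1)$. For $k=\infty$, keep a fixed neighbourhood on which $\varpi\ge\frac12$ and let $k_1\to\infty$. This gives $F\in C^\infty$.

The differential of $F$ at $(0,o)$ is invertible, since $\xi$, $J\xi$ and $T_o\Sigma$ span $T_oM$. Also, $F$ maps $\{\operatorname{Im}\tau=0\}$ into $V$. So $F$ is locally a $C^l$ diffeomorphism onto a $\sigma$-neighbourhood of $o$. Define $u$ there by
$$u\circ F=-\operatorname{Im}\tau .$$

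**The equation.** Let $p(t,y)$ be the $(1,0)$-covector at $F(t,y)\in V$ prescribed by the Cauchy data, so that $p|_{TV}=\frac i2\theta$. The Reeb flow preserves $\theta$. Hence, for real $\tau$,
$$p\cdot\partial_\tau F=\tfrac i2,\qquad p\cdot\partial_{y_j}F=\tfrac i2\,\theta_\Sigma(\partial_{y_j})\quad(1\le j\le2n). \tag{6.1}$$
The right sides do not depend on $\tau$. The $2n+1$ vectors $\partial_\tau F,\partial_{y_j}F$ are holomorphic in $\tau$ and span $\mathbb C^{n+1}$ over $\mathbb C$.

Choose $n+1$ of these vectors forming a basis near $(0,o)$, and solve the corresponding equations for $p$. This extends $p$ holomorphically in $\tau$. The remaining equations in (6.1) hold for real $\tau$, and hence for all $\tau$ by boundary uniqueness. Thus
$$F^*(p\cdot dx)=\tfrac i2(d\tau+\theta_\Sigma).$$
Taking real parts shows that $p=\partial u\circ F$. Taking imaginary parts then gives
$$F^*d^cu=d\operatorname{Re}\tau+\theta_\Sigma,\qquad F^*dd^cu=d\theta_\Sigma. \tag{6.2}$$
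The form $d\theta_\Sigma$ is symplectic on the $2n$-dimensional manifold $\Sigma$. So $u$ solves (1.1), and $du\wedge d^cu\wedge(dd^cu)^n\ne0$.

**No loss of derivatives.** Let $k$ be finite. We have $d\theta_\Sigma\in C^{k-2}$ and $F^{-1}\in C^l$ with $l>k-1$. By (6.2), $dd^cu\in C^{k-2}$, and in particular the Laplacian of $u$ is $C^{k-2}$. Schauder theory gives $u\in C^k$. In the one-sided case we also use that $u=0$ on the $C^k$ boundary $V$.

**Patching and uniqueness.** By analytic continuation, $G(\tau,g_ty)=G(\tau+t,y)$. So each local solution just constructed satisfies (5.2) for all $y\in V$ near $o$ and all small $\tau$. The points $G(\tau,y)$ fill a $\sigma$-neighbourhood, and $G$ is determined by the data. The local solutions therefore have the same germs along $V$, and they patch to a solution near $V$. This proves (b).

If $\theta$ is positive, the Levi form of any $C^2$ solution has $n$ positive eigenvalues near $V$, and its determinant vanishes. So such a solution is psh near $V$, and (b) implies (c).

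By §5, (c) implies (a), and every solution as in (c) satisfies (5.2). It therefore equals the solution just constructed near $V$. ∎

## 7. Proof of Theorem B

In this section write $z=x+iy$ with $x,y\in\mathbb R^n$, and $w=t+is$. Let $V=\{s=|y|^2/2\}$, the tube form of the Heisenberg hypersurface. On $V$ use the coordinates $(T,x,y)$, where $T=t-x\cdot y$. Then
$$\theta_0=d^c\big(|y|^2/2-s\big)\big|_{TV}=dt-y\cdot dx=dT+x\cdot dy$$
is a positive contact form. Put
$$f(T,y)=1+e^{-1/y_1^2}\sin(T/y_1^4),$$
with $f=1$ when $y_1=0$. This function is smooth and positive. Let $\theta=\theta_0/f$.

The vector field
$$\xi=f\,\partial_T+\sum_j(x_jf_T-f_{y_j})\,\partial_{x_j}$$
satisfies $\theta_0(\xi)=f$, $L_\xi\theta_0=f_T\theta_0$ and $\xi f=ff_T$. Hence $\theta(\xi)=1$ and $L_\xi\theta=0$, so $\xi$ is the Reeb field of $\theta$.

Along each orbit $y$ is constant. For every fixed $y$, including those with $y_1=0$, the field is real analytic in $(T,x)$. Thus every orbit is a real analytic curve in $\mathbb C^{n+1}$.

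Suppose that (1.1) has a psh $C^{1,1}$ solution near $0$. By §6 this includes the case of a $C^2$ solution. By §5, the orbits starting at $(T,x,y)=(0,0,y)$, with $y$ small, extend holomorphically to a fixed disc with a fixed bound. By reflection, so do the real and imaginary parts of their coordinates. The same is then true of their $T$-components $T_y(\tau)$.

We have $T_y(0)=0$ and $T_y'(0)=1$. Hence the $T_y$ have holomorphic inverses $\tau_y$ on a fixed disc $|T|<2c$, with values in a fixed smaller $\tau$-disc. Therefore
$$f(T,y)=T_y'(\tau_y(T))$$
is bounded on $|T|<2c$, uniformly in $y$. But
$$|f(ic,y)-1|=e^{-1/y_1^2}\sinh(c/y_1^4)\longrightarrow\infty\qquad(y_1\to0),$$
which is a contradiction.

For the last assertion of the theorem, let $U$ be a small open subset of an arbitrary $V$ whose Reeb orbits are all analytic. For large $j$, let $U_j$ be the set of points of $U$ whose orbit extends holomorphically to $\mathbb D^0_{1/j}$ with bound $j$. These sets cover $U$, and they are relatively closed by Montel's theorem. By Baire's theorem, one of them has an interior point. So (a) holds on a dense open subset of $V$, and Theorem A applies there. ∎

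## 8. Proofs of the corollaries

**Proof of Corollary C.** Let $n=\dim X$. In a chart of $X$, add a local potential of $\omega$ to $\varphi_s$ and subtract a large multiple of $s$. We obtain a $C^{1,1}$ function $\psi(s,z)$ with $\partial_s\psi\le-1$. The function $\psi(\operatorname{Im}w,z)$ is psh, and its complex Hessian is degenerate a.e.

Define a $C^{1,1}$ function $u(\zeta,z)\ge0$, with $\zeta\in\mathbb C$, by
$$\psi(u(\zeta,z),z)=\operatorname{Im}\zeta .$$
It is defined on one side of the smooth hypersurface $V=\{\operatorname{Im}\zeta=\psi(0,z)\}$.

The functions $\psi(\operatorname{Im}w,z)-\operatorname{Im}\zeta$ and $u(\zeta,z)-\operatorname{Im}w$ define the same cooriented hypersurface in $\mathbb C^{n+2}$. At almost every point of it, their Levi forms on the complex tangent space are therefore positive multiples of each other. This tangent space projects isomorphically onto both the $(w,z)$-space and the $(\zeta,z)$-space. These projections identify the two Levi forms with the complex Hessians of $\psi$ and $u$. Hence $u$ is psh and $(dd^cu)^{n+1}=0$ a.e.

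Along $V$ we have $u=0$ and
$$du=|\partial_s\psi(0,z)|^{-1}\,d\big(\psi(0,z)-\operatorname{Im}\zeta\big).$$
So $\theta=d^cu|_{TV}$ is a smooth positive contact form determined by the initial data. By Theorem A, $u$ is smooth and uniquely determined near $V$. The same then holds for $\psi$ near $s=0$. Compactness of $X$ gives smoothness, the Kähler property and uniqueness on a short time interval.

Now suppose that $\varphi$ is smooth and Kähler on $[0,T']$, and that a second $C^{1,1}$ geodesic agrees with it up to a time $s_*<T'$. Both geodesics are $C^1$, so they have the same smooth initial data at $s_*$. The short-time result shows that they agree beyond $s_*$. Hence they agree on $[0,T']$. ∎

**Proof of Corollary D.** Away from its pole, the Green function $g$ is a psh solution of the homogeneous equation. It vanishes on the boundary and is $C^{1,1}$ up to the boundary [G, Bł]. Its outer normal derivative is positive by Hopf's lemma. Wherever this derivative is smooth, $d^cg$ restricts to a smooth positive contact form on the boundary, and Theorem A applies with $k=\infty$. The converse is immediate. ∎
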